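\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Hr}{{\cal H}}
\newcommand{\D}{{\cal D}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}

\title{A short proof of the self-duality of the Hopf algebra of decorated planar rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{F1}, Foissy constructs a Hopf algebra $\Hr={\cal H}^{\D}_{P,R}$ on planar rooted trees decorated by a set $\D$, a noncommutative analogue of the Connes--Kreimer algebra \cite{CK} (see also \cite{Holtkamp}). His main theorem is that $\Hr$ is self-dual: three recursive rules determine a symmetric, nondegenerate Hopf pairing on it. He also shows that this pairing is unimodular over $\mathbb{Z}$, and that it counts certain bijections between forests, now called pictures.

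The difficult point is nondegeneracy. In \cite[\S5]{F1} it is deduced from a universal property, an extremal argument on primitive elements, and the duality between primitives and indecomposables. Unimodularity \cite[\S6]{F1} needs a second argument: the forests are totally ordered by recursion, the largest forest $m(F)$ not orthogonal to $F$ is computed, and $m$ is shown to be an involution. Later work on double posets also relies on an involution together with a total order \cite{F2} or the Bruhat order \cite{F3}. A different pairing, inherited from permutations, is treated by triangularity on binary trees in \cite{HNT} and by bidendriform structures in \cite{F4}. The general theorem of \cite{F5} provides some nondegenerate pairing, once cofreeness is known.

In this note the count of pictures is taken as the definition, and nondegeneracy comes from one observation: \emph{a picture can match a vertex of the last tree of $F$ with a vertex of the last tree of $G$ only if both are roots} (Lemma \ref{last}). When the forests are sorted by the size of their last tree, the Gram matrix is therefore block triangular, and its diagonal blocks are Kronecker products of smaller Gram matrices. This gives nondegeneracy and unimodularity together, and the first block already gives the recursive rule for grafting. The argument needs no universal property, no study of primitive elements, and no recursive order or involution on forests. It proves the whole theorem, for any set $\D$ and over any commutative ring.

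Finally, here is what is borrowed. The pictures and the proof of the product rule (Lemma \ref{product}) come from \cite[\S7.2]{F1}. The idea of starting from them, which makes symmetry obvious, is due to Malvenuto and Reutenauer \cite{MR}, after Zelevinsky \cite{Z}. The closest precedent for Lemma \ref{last} is the computation of the entries $(F,m(F))$ in \cite[\S6.2]{F1}, where the same exchange of two subforests is obtained by expanding a coproduct and comparing weights. Our contribution is the formula for entire blocks, its direct proof, and the remark that it replaces both arguments of \cite{F1}.

\section{The Hopf algebra of decorated planar forests}

\subsection{Forests and relations between their vertices}

Let $K$ be a commutative ring and $\D$ a nonempty set. A \emph{forest} is a finite sequence of planar rooted trees whose vertices are decorated by elements of $\D$. Its \emph{weight} $|F|$ is its number of vertices, and we also write $F$ for its set of vertices. Forests are multiplied by concatenation, with the empty forest $1$ as unit. Grafting the trees of a forest $A$ on a new root decorated by $d$ gives a tree $B_d^+(A)$. Every nonempty forest has a unique expression
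$$F=C\,B_d^+(A),$$
with $A$, $C$ forests and $d\in\D$. We call $B_d^+(A)$ the \emph{last tree} of $F$.

The vertices of a forest carry two strict relations, $u>_h v$ (``$u$ is above $v$'') and $u>_l v$ (``$u$ is left of $v$''), defined recursively:
\begin{itemize}
\item in $F_1F_2$, every vertex of $F_1$ is left of every vertex of $F_2$;
\item in $B_d^+(A)$, every vertex of $A$ is above the root;
\item the relations inside $F_1$, $F_2$, $A$ are kept, and there are no others.
\end{itemize}
In particular:
\begin{itemize}
\item[$(*)$] \emph{If $u$ lies in the last tree and $u>_l v$, then $u$ and $v$ are both above the root of the last tree.}
\end{itemize}
A forest is determined by its decorations and these two relations. Any subset $I$ of $F$, with the restricted decorations and relations, is again a forest $F_{|I}$.

\subsection{Hopf algebra structure}

Let $\Hr$ be the free $K$-module on the forests, graded by the weight, with the concatenation product. A subset $I$ of $F$ is an \emph{upper set} if every vertex above a vertex of $I$ is in $I$. Put
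$$\Delta(F)=\sum_{I\text{ upper set of }F}F_{|I}\otimes F_{|F\setminus I},\qquad \varepsilon(F)=\delta_{F,1}.$$
The upper sets are the parts removed by admissible cuts, so this is the coproduct of \cite{F1}. It is multiplicative, since an upper set of $F_1F_2$ amounts to an upper set of each factor. It is coassociative, since both iterated coproducts of $F$ are the sum of $F_{|I}\otimes F_{|J\setminus I}\otimes F_{|F\setminus J}$ over upper sets $I\subseteq J$. Thus $\Hr$ is a connected graded bialgebra, and so has an antipode $S$.

For $d\in\D$, let $\gamma_d$ be the linear map given by
\begin{equation}\label{gamma}
\gamma_d(1)=0,\qquad \gamma_d\bigl(C\,B_{d'}^+(A)\bigr)=\delta_{d,d'}\,\varepsilon(A)\,C.
\end{equation}
It erases the last tree if this tree is a single vertex decorated by $d$, and vanishes on all other forests.

\section{Pictures between forests}

\subsection{Definition and product rule}

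\begin{defi}\label{def}
\textnormal{A \emph{picture} from $F$ to $G$ is a bijection $f:F\to G$ which preserves decorations and satisfies, for all $u,v\in F$:
\begin{itemize}
\item[(P1)] $u>_h v\ \Longrightarrow\ f(u)>_l f(v)$;
\item[(P2)] $f(u)>_h f(v)\ \Longrightarrow\ u>_l v$.
\end{itemize}
Let $(F,G)$ be the number of pictures from $F$ to $G$. We extend this to a bilinear form on $\Hr$, and factor by factor to $\Hr\otimes\Hr$.}
\end{defi}

The inverse of a picture is a picture, so the form is symmetric.

\begin{lemma}\label{product}
For all forests $F_1,F_2,G$, we have $(F_1F_2,G)=(F_1\otimes F_2,\Delta(G))$.
\end{lemma}
{\it Proof:} let $f:F_1F_2\to G$ be a bijection preserving decorations, and let $I=f(F_1)$. For $u,v$ in the same factor, (P1) and (P2) say that the restrictions $F_1\to G_{|I}$ and $F_2\to G_{|G\setminus I}$ are pictures. For $u,v$ in different factors, (P1) is vacuous, and (P2) says exactly that no vertex of $f(F_2)$ is above a vertex of $f(F_1)$, that is, that $I$ is an upper set. Summing over $I$ gives the result. $\Box$

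\subsection{The last trees}

\begin{lemma}\label{last}
Let $F=C\,B_d^+(A)$ and $G=C'B_{d'}^+(A')$. If $|A|\geq|C'|$, then
$$(F,G)=\delta_{d,d'}\,(A,C')\,(C,A').$$
In particular, $(F,G)=0$ if $|A|>|C'|$.
\end{lemma}
{\it Proof:} let $r$ and $r'$ be the roots of the last trees of $F$ and $G$, and let $f:F\to G$ be a picture. Suppose that $f$ sends some $u\in A$ into the last tree of $G$. Then
$$u>_h r\ \Longrightarrow\ f(u)>_l f(r)\ \Longrightarrow\ f(r)>_h r'\ \Longrightarrow\ r>_l f^{-1}(r').$$
(The three steps use (P1), $(*)$ in $G$, and (P2).) But by $(*)$ in $F$, the vertex $r$ is left of no vertex. Hence $f(A)\subseteq C'$. The same argument for $f^{-1}$ gives $f^{-1}(A')\subseteq C$.

Since $|A|\geq|C'|$ and $|F|=|G|$, we also have $|A'|\geq|C|$. So both inclusions are equalities, and $f(r)=r'$. Thus $d=d'$, and $f$ is determined by its restrictions $A\to C'$ and $C\to A'$, which are pictures.

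Conversely, if $d=d'$, two such pictures and $r\mapsto r'$ define a bijection $f:F\to G$ preserving decorations. The only relations $>_h$ of $F$ not inside $A$ or $C$ are $u>_h r$ for $u\in A$, and then $f(u)\in C'$ is left of $r'$. This proves (P1). Exchanging $F$ and $G$ proves (P2). $\Box$

\section{Self-duality of $\Hr$}

\subsection{Gram matrices and the dual basis}

\begin{prop}\label{det}
Let $\D$ be finite, and let $M_n$ be the integer matrix of the numbers $(F,G)$ with $|F|=|G|=n$. Then $\det M_n=\pm1$.
\end{prop}
{\it Proof:} we have $M_0=(1)$. For $n\geq1$, group the rows $C\,B_d^+(A)$ according to $i=|A|$, and the columns $C'B_{d'}^+(A')$ according to $j=|C'|$, where $0\leq i,j\leq n-1$. By Lemma \ref{last}, the block $(i,j)$ is zero for $i>j$. By the same lemma, the block $(i,i)$, with rows indexed by $(A,d,C)$ and columns by $(C',d',A')$, is the Kronecker product
$$M_i\otimes \mathrm{Id}_{\D}\otimes M_{n-1-i}.$$
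By induction, each of these blocks has determinant $\pm1$. $\Box$

\medskip
{\it Example:} take one decoration, and let $\ell=B^+(\bullet)$. In the basis $(\bullet\bullet,\ell)$, we have $M_2=\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$. Arranged as in the proof, $M_3$ is
$$\begin{array}{c||cc|c|cc}
&B^+(\bullet\bullet)&B^+(\ell)&\bullet\ell&{\bullet}{\bullet}{\bullet}&\ell\bullet\\ \hline\hline
{\bullet}{\bullet}{\bullet}&2&1&3&6&3\\
\ell\bullet&1&0&1&3&1\\ \hline
\bullet\ell&0&0&1&3&1\\ \hline
B^+(\bullet\bullet)&0&0&0&2&1\\
B^+(\ell)&0&0&0&1&0
\end{array}$$

\begin{cor}\label{dual}
For any $\D$ and any $K$, in particular for $K=\mathbb{Z}$, the module $\Hr$ has a basis $(e_F)$, indexed by the forests, such that $(e_F,G)=\delta_{F,G}$. Each $e_F$ is an integer combination of forests of weight $|F|$.
\end{cor}
{\it Proof:} sort the forests by their multiset of decorations. The classes are finite and mutually orthogonal. The Gram matrix $N$ of a class is therefore a direct summand of a matrix $M_n$ attached to a finite subset of $\D$, and so $\det N=\pm1$. For $F$ in this class, put $e_F=\sum_G (N^{-1})_{F,G}\,G$. $\Box$

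\subsection{The Hopf pairing}

\begin{theo}[Foissy]\label{main}
The form of Definition \ref{def} is the only bilinear form on $\Hr$ such that, for all $x,y,z\in\Hr$ and $d\in\D$:
\begin{enumerate}
\item $(1,x)=\varepsilon(x)$;
\item $(xy,z)=(x\otimes y,\Delta(z))$;
\item $(B_d^+(x),y)=(x,\gamma_d(y))$.
\end{enumerate}
It has the following further properties:
\begin{enumerate}
\setcounter{enumi}{3}
\item homogeneous elements of different weights are orthogonal;
\item it is symmetric and nondegenerate;
\item $(S(x),y)=(x,S(y))$ for all $x,y\in\Hr$;
\item the forests have a dual basis $(e_F)$, with $e_F$ homogeneous of weight $|F|$. For all trees $t_1,\ldots,t_k$,
$$\Delta(e_{t_1\ldots t_k})=\sum_{i=0}^k e_{t_1\ldots t_i}\otimes e_{t_{i+1}\ldots t_k},$$
and the $e_t$, for $t$ a tree, form a basis of the primitive elements of $\Hr$.
\end{enumerate}
\end{theo}
{\it Proof:}

Uniqueness: rules 2 and 3 give $(C\,B_d^+(A),z)=(C\otimes A,(\mathrm{Id}\otimes\gamma_d)\Delta(z))$. With rule 1, this determines $(F,z)$ by induction on $|F|$.

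Points 1 and 4 are clear from the definition, and point 2 is Lemma \ref{product}. By symmetry, we also have
\begin{equation}\label{sym}
(x,1)=\varepsilon(x),\qquad (x,yz)=(\Delta(x),y\otimes z).
\end{equation}

3. Let $A$ and $G$ be forests. Both $(B_d^+(A),G)$ and $(A,\gamma_d(G))$ vanish unless $|G|=|A|+1$. In that case $G=C'B_{d'}^+(A')$ with $|C'|\leq|A|$, and
$$(B_d^+(A),G)=\delta_{d,d'}\,(A,C')\,\varepsilon(A')=(A,\gamma_d(G)).$$
(The first equality is Lemma \ref{last} with $C=1$, and the second is (\ref{gamma}).)

5. Symmetry was noted after Definition \ref{def}. By Corollary \ref{dual}, every $x\in\Hr$ equals $\sum_F(x,F)\,e_F$, so the form is nondegenerate.

6. In Sweedler's notation, points 1, 2 and (\ref{sym}) give
\begin{eqnarray*}
\sum (S(x_{(1)}),y_{(1)})\,(x_{(2)},y_{(2)})&=&\Bigl(\sum S(x_{(1)})x_{(2)},\,y\Bigr)\ =\ \varepsilon(x)\varepsilon(y),\\
\sum (x_{(1)},y_{(1)})\,(x_{(2)},S(y_{(2)}))&=&\Bigl(x,\,\sum y_{(1)}S(y_{(2)})\Bigr)\ =\ \varepsilon(x)\varepsilon(y).
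\end{eqnarray*}
So the two sides of 6 are a left and a right inverse of the form in the convolution algebra $(\Hr\otimes\Hr)^*$. Hence they coincide.

7. The basis is that of Corollary \ref{dual}. By (\ref{sym}), the coefficient of $e_G\otimes e_{G'}$ in $\Delta(e_F)$ is
$$(\Delta(e_F),G\otimes G')=(e_F,GG')=\delta_{F,GG'},$$
which is the stated formula. As $e_1=1$, for $x=\sum a_Fe_F$ we obtain
$$\Delta(x)-x\otimes1-1\otimes x=-a_1\,e_1\otimes e_1+\sum_{G,G'\neq1}a_{GG'}\,e_G\otimes e_{G'}.$$
This vanishes exactly when $a_F=0$ for every forest $F$ which is not a tree. $\Box$

\subsection{The graded dual}

Suppose that $\D$ is finite. Each homogeneous component $\Hr_n$ is then free of finite rank, and $\Hr^{*g}=\bigoplus_n\Hr_n^*$ is a graded Hopf algebra for the transposed structure maps. Let $\gamma_d^{*g}$ be the transpose of $\gamma_d$.

\begin{theo}[Foissy]
The map $\Psi:\Hr\to\Hr^{*g}$ given by $\Psi(x)=(x,\cdot\,)$ is an isomorphism of graded Hopf algebras, and $\Psi\circ B_d^+=\gamma_d^{*g}\circ\Psi$ for all $d\in\D$.
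\end{theo}
{\it Proof:} we use Theorem \ref{main}. The map $\Psi$ respects the grading by 4, the unit and the product by 1 and 2, the counit and the coproduct by (\ref{sym}), and the antipode by 6. The relation with $B_d^+$ is 3. Finally, $\Psi$ sends the basis $(e_F)$ to the basis of $\Hr^{*g}$ dual to the forests, so it is bijective. $\Box$

\begin{thebibliography}{99}

\bibitem{CK} A. Connes, D. Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. 199 (1998), 203--242.

\bibitem{F1} L. Foissy, \emph{Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es}, arXiv:math/0105212 (2001). Section numbers refer to this preprint.

\bibitem{F2} L. Foissy, \emph{Algebraic structures on double and plane posets}, arXiv:1101.5231.

\bibitem{F3} L. Foissy, \emph{Bruhat order on plane posets and applications}, arXiv:1211.5449.

\bibitem{F4} L. Foissy, \emph{Plane posets, special posets, and permutations}, arXiv:1109.1101.

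\bibitem{F5} L. Foissy, \emph{Free and cofree Hopf algebras}, arXiv:1010.5402.

\bibitem{HNT} F. Hivert, J.-C. Novelli, J.-Y. Thibon, \emph{The algebra of binary search trees}, Theoret. Comput. Sci. 339 (2005), 129--165.

\bibitem{Holtkamp} R. Holtkamp, \emph{Comparison of Hopf algebras on trees}, Arch. Math. 80 (2003), 368--383.

\bibitem{MR} C. Malvenuto, C. Reutenauer, \emph{A self-dual Hopf algebra on double partially ordered sets}, arXiv:0905.3508.

\bibitem{Z} A. Zelevinsky, \emph{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra 69 (1981), 82--94.

\end{thebibliography}

\end{document}
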